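# An axiomatic proof of the strong closing lemma for γ-rigid Hamiltonian diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çineli and Seyfaddini proved that every γ-rigid Hamiltonian diffeomorphism of a closed symplectic manifold has the strong closing property. Their proof rests on a chain-level analysis of a Floer continuation map. We deduce the full theorem from standard formal properties of spectral invariants. The chain-level analysis is replaced by an elementary deformation: we multiply the manifold by a two-torus and slide a steep bump function from the maximum of a cosine to its minimum.

## 1. Introduction

Let $(M,\omega)$ be a closed connected symplectic manifold of positive dimension, and let $\gamma$ be the spectral norm on $\operatorname{Ham}(M,\omega)$. A Hamiltonian diffeomorphism $\psi$ is *γ-rigid* if $\gamma(\psi^{k_i})\to0$ for some sequence $k_i\to\infty$. For a Hamiltonian $G$, write $\varphi_G$ for its time-one map. Write $\operatorname{supp}G\subset M$ for the closure of the set of points $x$ such that $G_t(x)\ne0$ for some $t$.

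**Theorem 1** (Çineli–Seyfaddini [ÇS]). *Let $\psi\in\operatorname{Ham}(M,\omega)$ be γ-rigid. Let $G\ge0$ (or $G\le0$) be a non-zero Hamiltonian whose support contains no periodic point of $\psi$. Then $\varphi_G\psi$ has a periodic point in $\operatorname{supp}G$.*

### Previous work

The strong closing property was formulated by Irie [I2]; see [I3] for a survey. The usual way to prove such properties goes back to [I1]. If no member of a one-parameter family of perturbations has a new orbit, then the action spectrum stays fixed, and so does every spectral invariant. Arguments of this kind give an orbit for *some* value $s\in[0,1]$ of the parameter; see, for example, [CST] and [MSS, Lemma 2.1].

Theorem 1 asserts more: there is a periodic point at $s=1$. In a proof by contradiction one then knows nothing about intermediate values of $s$, where orbits may be born and die.

To my knowledge, the only previous proof of Theorem 1 is the original one. It overcomes this difficulty by showing that a Floer continuation map is an action-preserving isomorphism of chain complexes. This requires:

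- energy estimates, to make the map triangular;
- surjectivity of the linearized Floer operator at constant cylinders;
- agreement of virtual and geometric counts, to compute the diagonal entries;
- linear algebra over the Novikov field.

### What is new

We show that the usual constant-spectrum argument does reach $s=1$, provided it is run on $M\times\mathbb T^2$. The parameter $s$ becomes a steep function of one torus coordinate. Since the perturbation has a sign, every unwanted intermediate orbit then drifts in the conjugate coordinate, and it cannot close up to a contractible loop.

This removes all four steps listed above. In their place we use two standard properties of spectral invariants that the proof in [ÇS] does not use: non-degenerate spectrality and the product formula. The argument does not depend on how spectral invariants are constructed.

The new argument is the proof of Proposition 3, whose statement is essentially the key lemma of [ÇS, §5]. The deduction of Theorem 1 in Section 4 is a condensed form of the one in [ÇS], and we give it in full. No result of [ÇS] is assumed.

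## 2. Standard facts

A Hamiltonian on a closed connected symplectic manifold $X$ is a smooth function $H:S^1\times X\to\mathbb R$, where $S^1=\mathbb R/\mathbb Z$. Its vector field is defined by $\omega(X_{H_t},\cdot)=-dH_t$, and its flow is $\varphi_H^t$.

An **orbit** of $H$ always means a *contractible one-periodic* orbit. An orbit $x$ **meets** a set $\Sigma\subset S^1\times X$ if $(t,x(t))\in\Sigma$ for some $t$. The spectrum $\operatorname{Spec}(H)$ is the set of actions
$$\int_0^1H_t(x(t))\,dt-\int_{\bar x}\omega$$
of orbits $x$ with capping discs $\bar x$. We call $H$ non-degenerate if all its orbits are non-degenerate. Such Hamiltonians are $C^\infty$-dense, and their spectra are countable.

For $t\in[0,1]$ put
$$(H\#K)_t=H_t+K_t\circ(\varphi_H^t)^{-1},\qquad \bar H_t=-H_t\circ\varphi_H^t .$$
These generate $\varphi_H^t\varphi_K^t$ and $(\varphi_H^t)^{-1}$. When using these operations we assume, as in [ÇS], that time has been reparametrized so that the Hamiltonians vanish near $t=0\in S^1$. This does not change time-one maps, signs, supports in $X$, or spectral invariants.

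Let $c(H)=c_X(H)$ be the Oh–Schwarz spectral invariant of the fundamental class, with rational coefficients. By definition,
$$\gamma(\varphi)=\inf\{c(F)+c(\bar F):\varphi_F=\varphi\}.$$
We use the following properties.

- **(P1) Monotonicity and continuity** [S, O1]. $c(H)-c(K)\le\max(H-K)$.
- **(P2) Spectrality** [O3, U1]. If $H$ is non-degenerate, then $c(H)\in\operatorname{Spec}(H)$.
- **(P3) Triangle inequality and invariance** [S, O1]. $c(H\#K)\le c(H)+c(K)$, and $c(H\circ\theta)=c(H)$ for $\theta\in\operatorname{Ham}(X)$.
- **(P4) Non-degeneracy of γ** [S, O2]. If $\varphi\ne\mathrm{id}$, then $\gamma(\varphi)>0$.
- **(P5) Product formula** [EP, Theorem 5.1]. $c_{X\times Y}\big(H_t(x)+K_t(y)\big)=c_X(H)+c_Y(K)$.

On a general closed symplectic manifold, the construction of $c$ and its properties rely on virtual techniques. We take these foundations from the literature. Section 5 comments on (P5) in this generality.

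We need only one case of (P5). Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ with the form $dp\wedge dq$, and put
$$v(p)=\cos2\pi p-1\le0 .$$
Then for every Hamiltonian $H$ on $M$ and every $m\ge0$,
$$c_{M\times\mathbb T^2}(H+mv)=c_M(H).\tag{1}$$

To see this, it suffices by (P5) to check that $c_{\mathbb T^2}(mv)=0$. By continuity we may assume $m>0$. On the torus, spectrality holds for all Hamiltonians [S], and the orbits of $\pm mv$ are the critical points of $v$. Hence $c(mv)\in\{0,-2m\}$ and $c(-mv)\in\{0,2m\}$. The sum of these two numbers is positive by (P4), so $c(mv)=0$.

We also record the usual constant-spectrum argument, in a form that needs only non-degenerate spectrality.

**Lemma 2.** *Let $K_a$, $a\in[0,\frac12]$, be a smooth family of Hamiltonians on $X$ that all agree outside a closed set $\Sigma\subset S^1\times X$. If no orbit of any $K_a$ meets $\Sigma$, then $c(K_a)$ is independent of $a$.*

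*Proof.* If $P$ is a sufficiently $C^2$-small Hamiltonian, then no orbit of any $K_a+P$ meets $\Sigma$. Otherwise, letting $P\to0$ and applying Arzelà–Ascoli would give an orbit of some $K_a$ meeting $\Sigma$.

Choose such a $P$ with $K_0+P$ non-degenerate. The Hamiltonians $K_a+P$ agree on an open set containing all their orbits. So they are all non-degenerate and have the same countable spectrum. By (P1) and (P2), the function $a\mapsto c(K_a+P)$ is continuous with values in this countable set, and is therefore constant. Now let $P\to0$. ∎

## 3. Sliding a bump

**Proposition 3.** *Let $H$ and $D\ge0$ be Hamiltonians on $M$, and let $\Sigma\subset S^1\times M$ be the closure of $\{D\ne0\}$. If no orbit of $H$ and no orbit of $H+D$ meets $\Sigma$, then $c(H+D)=c(H)$.*

*Proof.* **Step 1: the intermediate orbits.** Let $Z$ be the set of pairs $(s,x)$ such that $s\in[0,1]$ and $x$ is an orbit of $H+sD$ meeting $\Sigma$. This set is compact. Put
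$$\tau(x)=\int_0^1D_t(x(t))\,dt .$$

For $(s,x)\in Z$, the hypothesis gives $0<s<1$. We also have $\tau(x)>0$. Otherwise $D$ would vanish along $x$, and so would $dD_t$, because $D\ge0$. Then $x$ would be an orbit of $H$ meeting $\Sigma$.

By compactness there is $\delta\in(0,\frac12)$ such that
$$\delta\le s\le1-\delta\quad\text{and}\quad\tau(x)\ge\delta\qquad\text{for all }(s,x)\in Z.\tag{2}$$

**Step 2: the deformation.** Let $C=\max D$. Choose a smooth function $\beta:\mathbb R/\mathbb Z\to[0,1]$ that equals $1$ near $0$, vanishes outside $[-\frac14,\frac14]$, and satisfies
$$|\beta'|>2\pi C/\delta\quad\text{wherever}\quad\delta\le\beta\le1-\delta.\tag{3}$$
For instance, take a compactly supported bump function $b:\mathbb R\to[0,1]$ that equals $1$ near $0$ and has $b'\neq0$ wherever $0<b<1$. Then set $\beta(p)=b(\lambda p)$ for $|p|\le\frac12$, with $\lambda$ large.

On $M\times\mathbb T^2$ define
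$$K_a(t,x,p,q)=H_t(x)+\beta(p-a)\,D_t(x)+Cv(p),\qquad a\in[0,\tfrac12].$$
These Hamiltonians agree outside $\Sigma\times\mathbb T^2$.

Consider an orbit $(x,p,q)$ of $K_a$. Since $K_a$ does not depend on $q$, the coordinate $p$ is constant. Hence $x$ is an orbit of $H+sD$ with $s=\beta(p-a)$. Since the orbit is contractible,
$$0=\int_0^1\dot q\,dt=\beta'(p-a)\,\tau(x)+Cv'(p).$$

Suppose $x$ meets $\Sigma$. Then $(s,x)\in Z$, so by (2) and (3) the first term on the right has absolute value greater than $2\pi C$. The second has absolute value at most $2\pi C$, which is a contradiction.

Thus no orbit of any $K_a$ meets $\Sigma\times\mathbb T^2$, and Lemma 2 gives
$$c(K_0)=c(K_{1/2}).$$

**Step 3: the two ends.** The function $\beta(p-\frac12)$ is supported in $[\frac14,\frac34]$, where $v\le-1$. Since also $v\le0$ everywhere,
$$K_{1/2}\le H .$$
Next, $\beta=1$ near $p=0$, which is the only zero of $v$. So for large $m$ we have $(1-\beta)D\le(m-C)|v|$, that is,
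$$K_0\ge H+D+mv .$$
By (1) and monotonicity,
$$c_M(H+D)\le c(K_0)=c(K_{1/2})\le c_M(H).$$
The reverse inequality is monotonicity, since $D\ge0$. ∎

## 4. Proof of Theorem 1

We first prove the quantitative form of the theorem, which is also due to [ÇS]; compare [CGG].

**Proposition 4.** *Let $\psi\in\operatorname{Ham}(M,\omega)$, $G\ge0$ and $k\ge1$. If neither $\psi^k$ nor $(\varphi_G\psi)^k$ has a fixed point in $\operatorname{supp}G$, then $c(G)\le\gamma(\psi^k)$.*

*Proof.* Write $g=\varphi_G$ and $S=\operatorname{supp}G$. The map $g$ is the identity outside $S$ and preserves $S$. Put
$$A=(G\circ\psi^k)\#(G\circ\psi^{k-1})\#\cdots\#(G\circ\psi),\qquad W=\bigcup_{j=1}^k\psi^{-j}(S).$$
Then $A$ vanishes outside $W$, and $A\ge G\circ\psi^k$ because $G\geq 0$. Since $\varphi_{G\circ\psi^j}=\psi^{-j}g\psi^j$, we have
$$\psi^k\varphi_A=(g\psi)^k .$$

We claim that neither $\psi^k$ nor $(g\psi)^k$ has a fixed point in $W$. Given $y\in W$, let $j\ge1$ be minimal with $\psi^j(y)\in S$. Then also $(g\psi)^j(y)=g\psi^j(y)\in S$. So if $\psi^k$ or $(g\psi)^k$ fixed $y$, it would also fix a point of $S$. This proves the claim.

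Let $F$ be any Hamiltonian with $\varphi_F=\psi^k$. Then $F\#A=F+D$, where
$$D_t=A_t\circ(\varphi_F^t)^{-1}\ge0 .$$
The closure of $\{D\ne0\}$ lies in the set $\{(t,\varphi_F^t(y)):y\in W\}$. By the claim, every orbit of $F$ or of $F\#A$ starts at a point $y\notin W$. The flow of $A$ fixes such a point, so in both cases the orbit is $t\mapsto\varphi_F^t(y)$, and it misses this set. Proposition 3 therefore gives $c(F\#A)=c(F)$.

Since $A=\bar F\#(F\#A)$, properties (P1) and (P3) yield
$$c(G)=c(G\circ\psi^k)\le c(A)\le c(\bar F)+c(F\#A)=c(\bar F)+c(F).$$
Take the infimum over $F$. ∎

*Proof of Theorem 1.* Suppose first that $G\ge0$. Since $G\ne0$, there is a small bump Hamiltonian $h$ with $0\le h\le G$ and $\varphi_h\ne\mathrm{id}$. We have $\bar h\le0\le G$, so (P4) and (P1) give
$$0<\gamma(\varphi_h)\le c(h)+c(\bar h)\le2c(G).$$
By γ-rigidity there is $k\ge1$ with $\gamma(\psi^k)<c(G)$. By hypothesis, $\psi^k$ has no fixed point in $\operatorname{supp}G$. Proposition 4 shows that $(\varphi_G\psi)^k$ has one.

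Now suppose that $G\le0$, and write $g=\varphi_G$. The Hamiltonian $\bar G\ge0$ is non-zero and has the same support as $G$. The map $\psi^{-1}$ is γ-rigid and has the same periodic points as $\psi$. By the first case,
$$\varphi_{\bar G}\psi^{-1}=g^{-1}(g\psi)^{-1}g$$
has a periodic point $y\in\operatorname{supp}G$. Then $g(y)\in\operatorname{supp}G$ is a periodic point of $g\psi$. ∎

## 5. A remark on the product formula

Entov and Polterovich state (P5) under their standing assumption that the usual Floer-theoretic package is available on the manifolds involved. Its Floer-theoretic input is the Künneth identification of filtered complexes
$$CF(H\oplus f)=CF(H)\otimes CF(f),$$
under which the fundamental class of the product is the tensor product of the fundamental classes. Over $\mathbb Q$, the Künneth identification for arbitrary closed symplectic manifolds is the one underlying [U2, Theorem 1.4(v)]; compare [V, §4.3].

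The only case of (P5) that we use, formula (1), can be read off directly from this identification, with no condition on $M$. By continuity we may assume that $H$ is non-degenerate and $m>0$. Take
$$f=mv(p)+\varepsilon v(q),\qquad 0<16\pi^4m\varepsilon<1 .$$
Along an orbit of $f$, the functions $\dot p$ and $\dot q$ have mean zero. In the sup norm this gives
$$\|\dot q\|\le\|\ddot q\|\le4\pi^2m\|\dot p\|,\qquad \|\dot p\|\le\|\ddot p\|\le4\pi^2\varepsilon\|\dot q\|.$$
So the orbits of $f$ are its four critical points, and they are non-degenerate. Since $\dim H_*(\mathbb T^2)=4$, the differential of $CF(f)$ vanishes.

Thus $CF(H\oplus f)$ is a direct sum of four copies of $CF(H)$, with actions shifted by the critical values of $f$. The fundamental class lies in the copy belonging to the maximum, where the shift is $0$. Hence $c(H\oplus f)=c(H)$, and letting $\varepsilon\to0$ gives (1).
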